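\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{\bf\Large Sharp bounds for heavy cycles in weighted digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a weighted digraph, the weighted outdegree of a vertex is the total weight of the arcs leaving it. Let $f(n)$ be the largest number such that every loopless weighted digraph of order $n$ with all weighted outdegrees at least 1 has a directed cycle of weight at least $f(n)$. Bollob\'as and Scott conjectured that $f(n)\geq 2/\log_2 n$. Li and Zhang obtained half of this bound, and Knierim, Larcher, Martinsson and Noever determined $f(n)$ up to a constant factor. We prove the conjecture for every $n\geq 2$, and we show that
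$$
f(n)=\frac{2\ln\ln n-\ln\ln\ln n+O(1)}{\ln n}.
$$
\end{abstract}

\section{Introduction}

Undefined terms have the same meaning as in \cite{Bondy_Murty}. Our digraphs are finite and nonempty and have no multiple arcs. All paths and cycles are directed. A loop is a cycle, and so is a pair of opposite arcs.

In a {\em weighted digraph} $D$, every arc $uv$ carries a {\em weight} $w(uv)\geq 0$. We put $w(uv)=0$ when $uv$ is not an arc. The weight $w(C)$ of a path or cycle $C$ is the total weight of its arcs, and the {\em weighted outdegree} of a vertex $v$ is
$$
d^{w+}(v)=\sum_{y\in V(D)}w(vy).
$$
For $n\geq 2$, let $f(n)$ be the largest number such that every loopless weighted digraph of order $n$ with all weighted outdegrees at least 1 has a cycle of weight at least $f(n)$.

Bondy asked whether $f(n)\geq 1$ (see \cite{Bollobas_Scott}). The answer is negative: a construction found by Spencer and by Bollob\'as and Scott \cite{Bollobas_Scott} gives $f(n)=O(\ln\ln n/\ln n)$. In the other direction, Bollob\'as and Scott showed that $f(n)\geq(24n)^{-1/3}$, and they expected much more to be true.

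\begin{conjecture}[Bollob\'as and Scott \cite{Bollobas_Scott}]\label{conj}
$f(n)\geq 2/\log_2 n$ for every $n\geq 2$.
\end{conjecture}

Li and Zhang came within a factor of two, in a form which allows loops.

\begin{theorem}[Li and Zhang \cite{Li_Zhang}]\label{LZ}
A weighted digraph with $n$ vertices, $r$ loops and all weighted outdegrees at least $1$ has a cycle of weight at least $1/\log_2(n+r)$.
\end{theorem}

The order of magnitude of $f(n)$ was later found by Knierim, Larcher, Martinsson and Noever. Here the maximum degree is the largest of all indegrees and outdegrees.

\begin{theorem}[Knierim, Larcher, Martinsson and Noever \cite{KLMN}]\label{KLMN}
A weighted digraph with maximum degree $\Delta$ and all weighted outdegrees at least $1$ has a cycle of weight $\Omega(\ln\ln\Delta/\ln\Delta)$. Consequently $f(n)=\Theta(\ln\ln n/\ln n)$.
\end{theorem}

This implies Conjecture \ref{conj} for all sufficiently large $n$, but it leaves a constant factor between the upper and lower bounds. A different conjecture from \cite{Bollobas_Scott}, on Eulerian digraphs, was recently proved by Bai and Wu \cite{Bai_Wu}. Their result needs the Eulerian condition and does not bound $f(n)$.

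Our main result determines the leading constant of $f(n)$ and also its second term.

\begin{theorem}\label{main}
As $n\to\infty$,
$$
f(n)=\frac{2\ln\ln n-\ln\ln\ln n+O(1)}{\ln n}.
$$
\end{theorem}

We also prove Conjecture \ref{conj} in its whole range. It is the case $r=0$ of the next theorem.

\begin{theorem}\label{alln}
A weighted digraph with $n$ vertices, $r$ loops and all weighted outdegrees at least $1$ has a cycle of weight at least $2/\log_2(n+3r)$.
\end{theorem}

Since $n+3r\leq(n+r)^2$, this contains Theorem \ref{LZ}. Equality holds for a single loop and for a cycle of length two, with unit weights.

Both results will be deduced from assertions about digraphs whose cycles have weight at most 1. The one behind Theorem \ref{alln} makes no assumption on the weighted outdegrees.

\begin{theorem}\label{kraft}
If every cycle of a loopless weighted digraph $D$ has weight at most $1$, then
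$$
\sum_{v\in V(D)}4^{-d^{w+}(v)}\geq 1.
$$
\end{theorem}

For a positive integer $d$, let $N(d)$ be the least order of a loopless weighted digraph in which all cycles have weight at most 1 and all weighted outdegrees are at least $d$.

\begin{theorem}\label{order}
As $d\to\infty$, $\ \ln N(d)=d\,(2\ln d+\ln\ln d+O(1))$.
\end{theorem}

We do not determine the $O(1)$ terms in Theorems \ref{main} and \ref{order}. Theorems \ref{alln} and \ref{kraft} are proved in Section 2. In Section 3 we derive Theorem \ref{main} from Theorem \ref{order}, whose proof occupies Section 4.

\section{Proofs of Theorems \ref{alln} and \ref{kraft}}

\begin{proof}[Proof of Theorem \ref{kraft}]
We argue by induction on the order of $D$. The contraction used below is that of Li and Zhang \cite{Li_Zhang}; the new ingredient is the choice of the arc to be contracted.

A digraph with one vertex satisfies the inequality. If $D$ is not strongly connected, we apply the induction hypothesis to a strong component which no arc leaves. So let $D$ be strongly connected with at least two vertices.

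For each vertex $z$, choose a heaviest arc with head $z$ and call its tail $p(z)$. Iterating $p$, we find distinct vertices $z_1,\dots,z_k$, where $k\geq 2$, such that $z_{i+1}=p(z_i)$ with indices modulo $k$. Put $b_i=w(z_iz_{i+1})$. We claim that
$$
\prod_{i=1}^k(4^{b_i}-1)\leq 1=\prod_{i=1}^k4^{d^{w+}(z_i)-d^{w+}(z_{i+1})}.
$$
This is clear if some $b_i$ is zero. Otherwise $z_1z_2\cdots z_kz_1$ is a cycle, so $\sum b_i\leq 1$. The function $\ln(4^x-1)$ is increasing and concave for $x>0$, so the left side is at most $(4^{1/k}-1)^k\leq 1$.

Hence $4^{b_i}-1\leq 4^{d^{w+}(z_i)-d^{w+}(z_{i+1})}$ for some $i$. With $z=z_i$ and $y=p(z)$, this reads
\begin{equation}\label{merge}
4^{-(d^{w+}(z)-w(zy))}\leq 4^{-d^{w+}(z)}+4^{-d^{w+}(y)}.
\end{equation}

Form $D'$ from $D-y$ as follows. For every $u\neq z$ such that $uy$ is an arc of $D$, put in an arc $uz$ of weight $w(uy)+w(yz)$, in place of the old arc $uz$ if there was one. A cycle of $D'$ contains at most one new arc $uz$, and replacing that arc by the path $uyz$ gives a cycle of $D$ of the same weight. So all cycles of $D'$ have weight at most 1.

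Because $w(uz)\leq w(yz)$, no vertex $u\neq z$ of $D'$ has smaller weighted outdegree than in $D$. The weighted outdegree of $z$ becomes $d^{w+}(z)-w(zy)$. By \eqref{merge}, the sum in the theorem is at least as large for $D$ as for $D'$, and for $D'$ it is at least 1 by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
Let $W$ be the largest weight of a cycle. Following arcs of positive weight shows that cycles exist and $W>0$. Divide all weights by $W$ and delete the loops. Now the $r$ vertices which had loops have weighted outdegree at least $1/W-1$, and the others have weighted outdegree at least $1/W$. Theorem \ref{kraft} gives $(n+3r)4^{-1/W}\geq 1$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume Theorem \ref{order}. Put $L=\ln n$. For a constant $c$, put
$$
d_c=\frac{L}{2\ln L-\ln\ln L+c}.
$$
If $d$ is an integer with $|d-d_c|\leq 1$, then $\ln d=\ln L-\ln\ln L-\ln 2+o(1)$ and $\ln\ln d=\ln\ln L+o(1)$. Therefore
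$$
d\,(2\ln d+\ln\ln d)=L-(c+2\ln 2+o(1))\,d.
$$

If $c$ is a sufficiently large positive constant and $d=\lceil d_c\rceil$, it follows that $N(d)\leq n$ for large $n$. Take a digraph attaining $N(d)$ and divide its weights by $d$. Raise its order to $n$ by adding vertices, each with a single outgoing arc of weight 1 and no incoming arc. This shows that $f(n)\leq 1/d\leq 1/d_c$.

If $-c$ is a sufficiently large positive constant and $d=\lfloor d_c\rfloor$, then $N(d)>n$ for large $n$. After multiplying weights by $d$, we see that every loopless digraph of order $n$ with weighted outdegrees at least 1 has a cycle of weight more than $1/d$. Thus $f(n)\geq 1/d_c$.\hfill$\Box$

\section{Proof of Theorem \ref{order}}

Throughout this section $d$ is a sufficiently large integer, $\ell=\ln d$, and all implied constants are absolute.

\subsection{The upper bound}

We use the tree of Spencer and of Bollob\'as and Scott \cite{Bollobas_Scott}, with different parameters. Put
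$$
h=\lceil d(1+1/\ell)\rceil,\qquad a=\frac{1}{h(\ell+1)},\qquad k=\lceil d/a\rceil\leq 2d^2\ell.
$$
Take the complete $k$-ary tree of depth $h$, directed away from the root, and give its arcs weight $a$. From each leaf add an arc of weight $1-ha$ to each of its $h$ proper ancestors. All weighted outdegrees are at least $d$, since $ka\geq d$ and $h(1-ha)=h\ell/(\ell+1)\geq d$.

Every cycle contains an added arc, say $xu$. The rest of the cycle is a path from $u$ to $x$. This path stays in the subtree rooted at $u$, because that subtree can be entered only at $u$. It contains no added arc, since the first such arc would lead to a vertex already visited. So the cycle has weight at most $ha+(1-ha)=1$. Hence
$$
\ln N(d)\leq\ln(2k^h)\leq d\,(2\ell+\ln\ell+O(1)).
$$

\subsection{The lower bound}

Let $D$ be a loopless weighted digraph of order $n$ in which all cycles have weight at most 1 and all weighted outdegrees are at least $d$. Suppose that
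\begin{equation}\label{size}
n\leq e^{-C_0d}(d^2\ell)^d,
\end{equation}
where $C_0>0$ is an absolute constant to be chosen at the end. No implied constant will depend on $C_0$. Passing to a strong component which no arc leaves, we may assume that every arc has weight at most 1. Decreasing weights, we may assume that every weighted outdegree equals $d$.

As in \cite{KLMN}, we grow a random path which stops only at a vertex that sends much of its weight back to the path. We shall see that stopping is so unlikely that the path reaches any given weight with positive probability, which is absurd. The estimate is sharp for two reasons. First, the last vertex almost determines the order in which its out-neighbours were visited (Claim \ref{ordering}). Second, most steps into these out-neighbours were chosen from among many alternatives (Claim \ref{typical}).

We need one result from \cite{KLMN} (Theorem 4.1 of the arXiv version).

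\begin{lemma}[\cite{KLMN}]\label{light}
Let $G$ be a weighted digraph with maximum degree $\Delta\geq 20$, and let $1\leq\lambda\leq\ln\ln\Delta$. If every weighted outdegree equals $1$ and every arc has weight at most $\lambda/(50\ln\Delta)$, then $G$ has a cycle of weight at least $\lambda/(50e^{\lambda})$.
\end{lemma}

\begin{claim}\label{ordering}
There is a linear order $\prec$ on $V(D)$ such that, for every $v$, the arcs $vy$ with $y\prec v$ and $w(vy)\leq 1/\ell$ have total weight at most $300d/\ell$.
\end{claim}

\begin{proof}
It is enough to show that every subdigraph $G$ whose arcs have weight at most $1/\ell$ has a vertex of weighted outdegree at most $300d/\ell$ in $G$. The order is then built from the last vertex to the first, by repeatedly removing such a vertex.

Suppose that $G$ has no such vertex. Divide the weight of each arc by the weighted outdegree in $G$ of its tail. Arcs now have weight at most $1/(300d)$, and cycles at most $\ell/(300d)$. Let $\Delta=d^{3d}>n$. Take $\Delta$ disjoint copies of $G$, and a new vertex sending one arc of weight $1/\Delta$ to each copy. Lemma \ref{light} with $\lambda=\ell/2$ gives a cycle of weight at least $\ell/(100\sqrt d)$, a contradiction.
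\end{proof}

Delete all the arcs described in Claim \ref{ordering}, and keep the name $D$. Call an arc $vy$ {\em backward} if $y\prec v$. Every backward arc now has weight more than $1/\ell$, and
$$
d-300d/\ell\leq d^{w+}(v)\leq d\qquad\mbox{for all }v.
$$
Put
$$
\sigma=\ell^{-6},\qquad K=\lceil\ell\rceil,\qquad\beta=d\ell.
$$
An arc is {\em small} if its weight is at most $\sigma$, and {\em large} otherwise. No small arc is backward.

A {\em pattern at $x$} is a pair $(Y,g)$ such that $xy$ is a large arc for every $y\in Y$, and $g$ assigns to each $y\in Y$ an integer with $0\leq g(y)\leq\ell(1-w(xy))$. The {\em list} of the pattern is the sequence of the vertices of $Y$ in decreasing order of $g$, with ties in increasing order of $\prec$. For a given $x$ there are at most $2d\ell^7$ possible pairs $(y,g(y))$. So the number of patterns at $x$ with $|Y|\leq 2d$ is at most
\begin{equation}\label{count}
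(e\ell^7)^{2d}=e^{O(d\ln\ell)}.
\end{equation}

Given a colouring $\chi:V(D)\to\mathbb{Z}_K$ and $c\in\mathbb{Z}_K$, define
$$
\mu_c(vy)=\begin{cases}
1,&\mbox{if $vy$ is a large arc;}\\
K,&\mbox{if $vy$ is a small arc and $\chi(y)=c$;}\\
0,&\mbox{otherwise.}
\end{cases}
$$
For a pattern $(Y,g)$, let $\kappa_c(Y,g)=K^s$, where $s$ is the number of $y\in Y$ with $\chi(y)=c-g(y)$ in $\mathbb{Z}_K$.

\begin{claim}\label{colour}
There is a colouring $\chi$ such that
\begin{equation}\label{balanced}
\sum_y\mu_c(vy)w(vy)\geq d-301d/\ell\qquad\mbox{for all $v$ and $c$,}
\end{equation}
and
\begin{equation}\label{Phi}
\sum_{x\in V(D)}\ \sum_{c\in\mathbb{Z}_K}\ \sum_{(Y,g)\ \mathrm{at}\ x}\kappa_c(Y,g)\prod_{y\in Y}d^{-(1-w(xy))}\leq 2Kne^{4d}.
\end{equation}
\end{claim}

\begin{proof}
Colour the vertices independently and uniformly. The sum in \eqref{balanced} has mean $d^{w+}(v)\leq d$, and its random terms are independent and lie in $[0,K\sigma]$. By Chernoff's inequality, it falls below its mean by more than $d/\ell$ with probability at most $e^{-d\ell^3/4}$. By \eqref{size}, all $Kn$ inequalities in \eqref{balanced} hold with probability $1-o(1)$.

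Next, $\E\kappa_c(Y,g)\leq 2^{|Y|}$. For $\sigma<w\leq 1$ we have
$$
(1+\ell(1-w))\,d^{-(1-w)}\leq 2w.
$$
Indeed, the left side is always at most 1, and for $w<1/2$ it is at most $(1+\ell)d^{-1/2}\leq\sigma$. So the innermost sum in \eqref{Phi} has mean at most $\prod_y(1+4w(xy))\leq e^{4d}$. By Markov's inequality, \eqref{Phi} holds with probability at least $1/2$.
\end{proof}

Fix such a colouring. We define a random path $v_0v_1\cdots v_T$, starting at any vertex $v_0$. Suppose that $v_0\cdots v_t$ has been chosen, and let $c_t\in\mathbb{Z}_K$ be its number of backward arcs modulo $K$. A {\em mark} of $v_t$ is a vertex $v_s$ with $1\leq s<t$ such that $v_tv_s$ is a large arc. Put
$$
\rho_t=d-\sum_{y\ \mathrm{a\ mark\ of}\ v_t}w(v_ty).
$$
If $\rho_t<1000d/\ell$, we stop and put $T=t$. Otherwise let $m_t(y)=\mu_{c_t}(v_ty)$ for unvisited vertices $y$, let $m_t(y)=0$ for visited ones, and put
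$$
R_t=\sum_ym_t(y)w(v_ty),\qquad Z_t=\sum_ym_t(y)(1+\beta w(v_ty)).
$$
We take $v_{t+1}=y$ with probability $m_t(y)(1+\beta w(v_ty))/Z_t$. Claim \ref{room} will show that $Z_t>0$. No vertex is repeated, so $T<n$.

Write $W(s,t)$ for the weight of $v_s\cdots v_t$. If $y=v_s$ is a mark of $v_t$, then $v_s\cdots v_tv_s$ is a cycle, so
\begin{equation}\label{near}
W(s,t)\leq 1-w(v_ty)<1.
\end{equation}
Thus the number $g(y)$ of backward arcs of $v_s\cdots v_t$ is at most $\ell(1-w(v_ty))$. Consequently, {\em any set of marks of $v_t$, taken in the order of the path, is the list of a pattern at $v_t$}.

For a vertex $v$ and a colour $c$, let $S_c(v)$ be the sum of $\mu_c(vy)(1+\beta w(vy))$ over all small arcs $vy$ leaving $v$. This number does not depend on the path.

\begin{claim}\label{room}
If the path does not stop at time $t$, then $R_t\geq\rho_t/2\geq d/\ell$ and $Z_t\geq S_{c_t}(v_t)-d^2$.
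\end{claim}

\begin{proof}
Let $X$ be the set of visited vertices $v_s$ such that $v_tv_s$ is a small arc and $\chi(v_s)=c_t$. For $v_s\in X$, the segment $v_s\cdots v_t$ has weight at most 1, so it has fewer than $K$ backward arcs. It has at least one, because $v_t\prec v_s$. Hence $c_s\neq c_t$.

If $v_s$ had been entered by a small arc, we would have $\chi(v_s)=c_{s-1}=c_s$, which is impossible. So every vertex of $X$ other than $v_0$ was entered by a large arc. All of $X$ lies on a segment of weight at most 1, and therefore $|X|\leq 1+1/\sigma\leq 2/\sigma$.

Allowing for a possible large arc $v_tv_0$, we obtain from \eqref{balanced}
$$
R_t\geq\rho_t-301d/\ell-1-|X|K\sigma\geq\rho_t/2.
$$
Also $Z_t\geq S_{c_t}(v_t)-|X|K(1+\beta\sigma)\geq S_{c_t}(v_t)-d^2$.
\end{proof}

Put $\eta_t=R_t/Z_t$, and define the {\em duration} of $v_s\cdots v_t$ to be
$$
H(s,t)=W(s,t)+\sum_{i=s}^{t-1}\eta_i.
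$$
A segment is {\em short} if its duration is at most $d^{-1/2}$. Let $T_y$ be the time at which $y$ is visited, with $T_y=\infty$ if it never is. When $0<T_y<\infty$, put
$$
Q(y)=\frac{R_{T_y-1}}{m_{T_y-1}(y)}\geq\frac{d}{2\ell^2}.
$$
We write $\E[X;A]$ for the expectation of $X$ times the indicator of the event $A$.

\begin{claim}\label{hit}
Conditionally on any initial segment $v_0\cdots v_s$, the following hold for every vertex $y$.
\begin{enumerate}
\item[(a)] If $0<\gamma\leq\beta$, then $\E[Q(y)e^{-\gamma W(s,T_y)};\,s<T_y<\infty]\leq\beta/\gamma^2$.
\item[(b)] If $\gamma\geq\beta$, then $\E[Q(y)e^{-\gamma H(s,T_y)};\,s<T_y<\infty]\leq 1/\gamma$.
\item[(c)] $\Prob(H(s,T)>2W(s,T)+1)\leq e^{-\beta}$.
\end{enumerate}
\end{claim}

\begin{proof}
Consider one step from $v_t$, conditionally on the path so far. Let $\omega=w(v_tv_{t+1})$, and let $I$ be the indicator of $v_{t+1}=y$. In (a) and (b) we take $\theta=0$ if $m_t(y)=0$.

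For (a), let $\theta=\gamma^2R_t/(\beta m_t(y))$. Since $1\leq(1+\beta w)/(1+\gamma w)\leq\beta/\gamma$ for $w\geq 0$,
$$
\E\left[\frac{1+\theta I}{1+\gamma\omega}\right]-1
=\E\left[\frac{\theta I-\gamma\omega}{1+\gamma\omega}\right]
\leq\frac{\theta m_t(y)\beta/\gamma-\gamma R_t}{Z_t}\leq 0.
$$
Hence $\E[e^{-\gamma\omega}(1+\theta I)]\leq 1$. The product of these factors over successive steps is a nonnegative supermartingale. Stopping it at time $\min\{T_y,T\}$ gives (a).

For (b), let $\theta=\gamma R_t/m_t(y)$. Since $(1+\beta w)e^{-\gamma w}\leq 1$,
$$
\E[e^{-\gamma(\omega+\eta_t)}(1+\theta I)]\leq e^{-\gamma\eta_t}(1+\gamma\eta_t)\leq 1,
$$
and we conclude in the same way.

For (c), we have $\E[e^{-\beta\omega}]\leq\sum_zm_t(z)/Z_t=1-\beta\eta_t$, so $\E[e^{\beta(\eta_t-\omega)}]\leq 1$. Thus $\E[e^{\beta(H(s,T)-2W(s,T))}]\leq 1$, and Markov's inequality applies.
\end{proof}

Put $\alpha=2\ell^3/d^2$. Taking $\gamma=d$ in (a) and $\gamma=d^{3/2}$ in (b), we get
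\begin{align}
\E[e^{-dW(s,T_y)};\,s<T_y<\infty]&\leq\alpha,\label{crude}\\
\E[e^{-d^{3/2}H(s,T_y)};\,s<T_y<\infty]&\leq\alpha d^{-1/2}.\label{fast}
\end{align}
All these bounds hold for every initial segment. So, when several prescribed vertices are to be visited in a prescribed order, we may multiply the bounds by conditioning at the successive visiting times.

The next claim says that a short segment depends very little on what came before it.

\begin{claim}\label{memory}
For every vertex $a$ there are numbers $\pi_a(u)\geq 0$, $u\in V(D)$, with sum at most $K$ and with the following property. For all vertices $u$ and $y$, conditionally on any initial segment ending at $a$, the probability that the path continues with a short segment whose last arc is $uy$ is at most $e^d\pi_a(u)$.
\end{claim}

\begin{proof}
For $c\in\mathbb{Z}_K$, consider the Markov chain which, at a vertex $v$, follows a small arc $vz$ with probability $\mu_c(vz)(1+\beta w(vz))/(S_c(v)+d^2)$, and halts with probability $d^2/(S_c(v)+d^2)$. Let $\pi_a(u)$ be the sum over $c$ of the probability that this chain, started at $a$, halts at $u$. These numbers have sum at most $K$.

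A short segment has only small arcs, so $c_t$ has a constant value $c$ along it. By Claim \ref{room}, $\beta R_t\geq d^2$, and at each step
$$
S_c(v_t)+d^2\leq Z_t+2\beta R_t\leq Z_te^{2\beta\eta_t}.
$$
The final step, from $u$ to $y$, has probability at most $K(1+\beta)/Z_t\leq d^2/Z_t$. Hence the probability of any particular short segment ending with $uy$ is at most $e^{2\beta d^{-1/2}}\leq e^d$ times the probability that the chain follows this segment as far as $u$ and halts there. Summing over the segments proves the claim.
\end{proof}

Now fix an integer $j\geq 0$, and let $\mathcal{E}$ be the event $j\leq W(0,T)<j+1$. Let $t_0$ be the first time at which $W(0,t_0)\geq\max\{j-3,0\}$; it exists whenever $\mathcal{E}$ occurs. In Claims \ref{typical} and \ref{stop}, probabilities are conditional on an arbitrary possible segment $v_0\cdots v_{t_0}$, and the estimates are uniform in $j$ and in this segment.

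Suppose that $\mathcal{E}$ occurs. Then $W(t_0,T)<4$. Let $x=v_T$, and let $y_1,\dots,y_k$ be the marks of $x$ in the order of the path. By the stopping rule,
\begin{equation}\label{trap}
k\geq\sum_{i=1}^kw(xy_i)>d-1000d/\ell.
\end{equation}
Every mark of $x$, and every mark of a vertex between $y_1$ and $x$ inclusive, is visited strictly after time $t_0$. For $j\leq 3$ this holds because $t_0=0$. For $j>3$ it follows from \eqref{near} and $W(0,t_0)<j-2$. For $2\leq i\leq k$, the {\em $i$-th gap} is the segment from $y_{i-1}$ to $y_i$.

\begin{claim}\label{typical}
With probability $1-o(1)$, either $\mathcal{E}$ does not occur or all of the following hold.
\begin{enumerate}
\item[(i)] $H(t_0,T)\leq 9$.
\item[(ii)] $k<2d$.
\item[(iii)] If $2\leq i\leq k-d/\sqrt\ell$ and the $i$-th gap is short, then $\rho_{T_{y_i}-1}\geq(k-i)/10$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) follows from Claim \ref{hit}(c).

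By \eqref{crude}, the probability that $2d$ prescribed vertices are visited in a prescribed order, after time $t_0$ and within weight 4, is at most $e^{4d}\alpha^{2d}$. By \eqref{size} and \eqref{count}, the probability that $\mathcal{E}$ occurs and (ii) fails is at most $ne^{O(d\ln\ell)}d^{-4d}=o(1)$.

Suppose that $\mathcal{E}$ occurs, (ii) holds, and (iii) fails for $i$. Put $q=k-i$, so that $d/\sqrt\ell\leq q<2d$, and let $u$ be the predecessor of $y_i$ on the path. Then $u$ has more than $d-q/10$ marks. We bound the probability of this for a fixed $q$.

\begin{case}
At least $q/2$ marks of $u$ lie in the $i$-th gap.
\end{case}

Take the last $b=\max\{\lceil d-q/10\rceil,\lceil q/2\rceil\}$ marks of $u$; note that $b\leq d$. They form the list of a pattern at $u$, and the last $\lceil q/2\rceil$ of them lie on a short segment.

For a fixed list, apply \eqref{fast} to the last $\lceil q/2\rceil-1$ visits and \eqref{crude} to the others. On the event in question, the exponential factors have product at least $e^{-5d}$. So its probability is at most $e^{5d}\alpha^bd^{-(q/2-1)/2}$. Summing over $u$ and over the patterns, we obtain at most
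$$
ne^{O(d\ln\ell)}d^{-2(d-q/10)-q/4}\leq e^{O(d\ln\ell)}d^{-q/20}.
$$

\begin{case}
Fewer than $q/2$ marks of $u$ lie in the $i$-th gap.
\end{case}

Then $u$ has $b=\max\{\lceil d-3q/5\rceil,0\}$ marks $z_1,\dots,z_b$ which are visited, in this order, before $y_{i-1}$. So the path visits $z_1,\dots,z_b$ and then $y_{i-1}$, continues with a short segment ending with $uy_i$, and then visits $y_{i+1},\dots,y_k$.

Fix all these vertices. Apply \eqref{crude} to the visits to $z_1,\dots,z_b$ and to $y_{i+1},\dots,y_k$, and apply Claim \ref{memory} to the short segment. The probability is at most $e^{5d}\alpha^{b+q}\pi_{y_{i-1}}(u)$.

The sequence $y_{i-1},\dots,y_k$ is the list of a pattern at $x$, so it can be chosen in at most $ne^{O(d\ln\ell)}$ ways. For each $u$ there are at most $e^{O(d\ln\ell)}$ choices of $z_1,\dots,z_b$. Summing $\pi_{y_{i-1}}(u)$ over $u$ gives at most $K$. As $d+2q/5\leq b+q\leq 3d$, the total is at most
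$$
ne^{O(d\ln\ell)}d^{-2(d+2q/5)}\leq e^{O(d\ln\ell)}d^{-4q/5}.
$$

Since $d^q\geq e^{d\sqrt\ell}$, the bounds in the two cases, summed over $q$, are $o(1)$.
\end{proof}

\begin{claim}\label{stop}
If $C_0$ is large enough, then $\Prob(\mathcal{E})\leq 1/16$.
\end{claim}

\begin{proof}
Suppose that $\mathcal{E}$ occurs and (i)--(iii) hold. By (i), at most $9\sqrt d$ gaps are not short. By (iii) and Claim \ref{room}, all but at most $2d/\sqrt\ell$ of the indices $i\in\{1,\dots,k\}$ satisfy
$$
R_{T_{y_i}-1}\geq(k-i)/20\geq(k-i+1)/40.
$$
The remaining indices satisfy $R_{T_{y_i}-1}\geq d/\ell\geq(k-i+1)/(2\ell)$. Hence
$$
\prod_{i=1}^kR_{T_{y_i}-1}\geq k!\,40^{-k}\ell^{-2d/\sqrt\ell}\geq k!\,e^{-O(d)}.
$$

Let $c=c_T$. Let $(Y,g)$ be the pattern at $x$ in which $Y=\{y_1,\dots,y_k\}$ and $g(y)$ is the number of backward arcs between $y$ and $x$. If $y_i$ was entered by a large arc, then $m_{T_{y_i}-1}(y_i)=1$. If it was entered by a small arc, then $m_{T_{y_i}-1}(y_i)=K$ and $\chi(y_i)=c-g(y_i)$. Therefore
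\begin{equation}\label{Qprod}
\prod_{i=1}^kQ(y_i)\geq\frac{k!\,e^{-O(d)}}{\kappa_c(Y,g)}.
\end{equation}

Put $y_0=v_{t_0}$, let $a_i$ be the weight of the segment from $y_{i-1}$ to $y_i$, and put
$$
\xi=\sum_{i=1}^k(1-w(xy_i)),\qquad\gamma_i=\frac{i\ell}{2}\leq\beta.
$$
By \eqref{near}, $a_{i+1}+\dots+a_k\leq 1-w(xy_i)$ for $1\leq i\leq k$. Also $a_1+\dots+a_k<4$. Adding these inequalities gives $\sum ia_i\leq\xi+4$, and so
\begin{equation}\label{disc}
\prod_{i=1}^ke^{-\gamma_ia_i}\geq d^{-2-\xi/2}.
\end{equation}

Now fix possible values of $x$, $c$ and $(Y,g)$. They determine $k$, $\xi$ and the list $y_1,\dots,y_k$. Let $A$ be the event that the vertices of this list are visited in order after time $t_0$. By $k$ applications of Claim \ref{hit}(a),
$$
\E\left[\prod_{i=1}^kQ(y_i)e^{-\gamma_ia_i};\,A\right]\leq\prod_{i=1}^k\frac{\beta}{\gamma_i^2}=\frac{(4d/\ell)^k}{(k!)^2}.
$$
By \eqref{Qprod}, \eqref{disc} and Markov's inequality, the probability that $\mathcal{E}$ and (i)--(iii) hold with these values is at most
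\begin{align*}
e^{O(d)}\kappa_c(Y,g)\,d^{\xi/2}\,\frac{(4d/\ell)^k}{(k!)^3}
&\leq e^{O(d)}\kappa_c(Y,g)\,d^{\xi/2}(d^2\ell)^{-k}\\
&\leq e^{O(d)}\kappa_c(Y,g)\,d^{-\xi}(d^2\ell)^{-d}.
\end{align*}
The first inequality uses $d/2\leq k<2d$ and $k!\geq(k/e)^k$. The second uses $k>d-1000d/\ell+\xi$, which follows from \eqref{trap}.

Summing by means of \eqref{Phi}, and using Claim \ref{typical} and \eqref{size}, we find that
$$
\Prob(\mathcal{E})\leq o(1)+ne^{O(d)}(d^2\ell)^{-d}\leq o(1)+e^{O(d)-C_0d}.
$$
This is at most $1/16$ for a suitable absolute constant $C_0$.
\end{proof}

Finally, let $p_j$ be the unconditional probability that $W(0,T)\geq j$, so that $p_0=1$. Averaging Claim \ref{stop} over the segments $v_0\cdots v_{t_0}$ gives
$$
p_j-p_{j+1}\leq\frac{1}{16}\,p_{\max\{j-3,0\}}\qquad(j\geq 0).
$$
An induction like the one in the proof of the Lov\'asz local lemma shows that $p_{j+1}\geq p_j/2$ for all $j$. Indeed, the earlier cases give $p_{\max\{j-3,0\}}\leq 8p_j$, and then $p_j-p_{j+1}\leq p_j/2$. In particular $p_n>0$. But a path in $D$ has fewer than $n$ arcs, each of weight at most 1, so $p_n=0$.

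This contradiction shows that \eqref{size} is false. Hence $\ln N(d)\geq d\,(2\ell+\ln\ell-C_0)$, and Theorem \ref{order} follows.\hfill$\Box$

\end{document}
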